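\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Act}{\mathcal{S}}

\title{Hawking Power of Test Scalar and Electromagnetic Fields on Pure Lovelock
Black Holes: Sharp Asymptotics and a Reversal of the Photon Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical work at Lovelock orders $N=2,3,4$ in dimension $d=2N+2$ indicates that
pure Lovelock black holes are very faint and emit mostly scalar-type photons. We
prove sharp asymptotic formulas for the scalar and electromagnetic Hawking power,
summed over all multipoles, as $d\to\infty$ with $N$ varying arbitrarily. For
$d=2N+2$ the ratio of vector-type to scalar-type photon power is asymptotic to
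$CNe^{-cN}$, with closed-form constants $C\simeq3.76$ and $c\simeq2.855$. This
hierarchy reverses at $d-2N\sim(4\pi/e)N/\ln N$, and we find the exact crossover
function. In particular, vector-type photons dominate at large $d$ throughout the
range $d\geq3N+1$ required for classical stability. For all $N\geq2$ the power
relative to a Schwarzschild--Tangherlini black hole of equal radius is
$N^{-(1+o(1))d}$.
\end{abstract}

\section{Introduction}

The luminosity of a black hole depends on its temperature, on the greybody factors
of the surrounding potential barrier, and on the number of available partial waves
\cite{Hawking,Page}. In high dimensions each of these can contribute an
exponentially large or small factor, so the behavior of a few low multipoles need
not represent the total.

Pure Lovelock gravity, whose action is a single Lovelock density of order $N$,
allows the temperature and the dimension $d$ to be varied separately at fixed
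horizon radius $r_h$. With $r_h=1$, its asymptotically flat static black hole is
\cite{CaiOhta}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad f=1-r^{-p},\qquad
n=d-2,\qquad p=\frac{d-2N-1}{N},
\end{equation}
with $d\geq2N+2$ and temperature $T_H=p/4\pi$. Thus $2/n\leq p\leq n-1$. The case
$N=1$ is the Schwarzschild--Tangherlini solution, and $d=2N+2$ is called the
critical branch. Stability under gravitational perturbations requires $d\geq3N+1$,
that is, $p\geq1$ \cite{GD,GRD}.

The closest earlier work is that of Tan \cite{Tan}, who integrated the scalar and
Maxwell equations numerically for $(N,d)=(2,6),(3,8),(4,10)$, keeping multipoles
$\ell\leq4$ and $\ell\leq3$, respectively. He found a strong suppression relative
to Tangherlini in $d=6$. He also found that the share of scalar-type photons rises
with $N$, and proposed this as a higher-curvature signature. Xu and Yung
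\cite{XuYung} had earlier used geometric optics to obtain the mass dependence of
the evaporation time. Greybody factors with Gauss--Bonnet corrections are treated
in \cite{GBK,MouraRodrigues}, and limits in which the Lovelock order grows with
the dimension appear in \cite{Giribet}.

In Einstein gravity, Jung and Park \cite{JungPark} computed both photon sectors
and observed a rapid growth of vector-type emission with dimension. At large $d$,
Hod \cite{Hod} argued that the Tangherlini luminosity approaches the
geometric-optics value, and Emparan, Suzuki and Tanabe \cite{EST} found a sharp
onset of absorption at a critical frequency. We claim nothing new for $N=1$, which
serves here only as the reference geometry.

This paper establishes three results on the untruncated powers $\Pw^{0}$,
$\Pw^{S}$ and $\Pw^{V}$ of the scalar field and of the scalar-type and vector-type
photons. First, on the critical branch, as $N\to\infty$,
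\begin{equation}\label{eq:intro1}
\Pw^{0}\sim\frac{0.147}{N}\,e^{-4.623N},\qquad
\Pw^{S}\sim5.04\,e^{-8.616N},\qquad
\Pw^{V}\sim19.0\,N\,e^{-11.47N},
\end{equation}
where the decimals abbreviate the closed forms in Theorem~\ref{thm:critical}. This
proves the trend seen in \cite{Tan} and fixes its rate. Second, along any sequence
of pairs $(N,d)$ with $d\to\infty$, the photon hierarchy is decided by one
parameter,
\begin{equation}\label{eq:mu}
\mu=n\,e^{-Y},\qquad Y=\frac{4\pi}{p}\,(1+p)^{-1/p}.
\end{equation}
If $\mu\to\mu_\infty\in[0,\infty]$, then
$\Pw^V/\Pw^S\to\mu_\infty/(1-e^{-\mu_\infty})-1$ (Theorem~\ref{thm:transition}).
At large $d$, scalar-type dominance is therefore confined to a thin strip of
unstable black holes next to the critical branch. Third, the suppression relative
to Tangherlini is $N^{-(1+o(1))d}$ for all $N\geq2$ (Theorem~\ref{thm:tang}).

We use several classical ideas. Transmission near a barrier top is described by
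Kemble's formula \cite{Kemble,LL}, which is justified for fixed semiclassical
potentials in \cite{Ramond,CPS}. Its thermal average gives a factor
$\pi\theta/\sin\pi\theta$ that is familiar from reaction-rate theory
\cite{Bell,Affleck}. We also use Liouville--Green error control \cite{Olver} and
Sonin's monotone-energy argument. What has to be shown here is that deep tunneling
never competes with emission at the barrier top, however cold the black hole is,
and that this holds uniformly in $N$ and $\ell$.

Section~2 puts all three fields into one family of potentials. Section~3 derives
uniform estimates for their greybody factors. Section~4 performs the frequency
integrals and multipole sums, and Section~5 discusses the outcome and its scope.

\section{Test-Field Equations and Barrier Variables}

Each sector $I=0,S,V$ obeys $d^2\Psi/dr_*^2+(\omega^2-V^{(I)}_\ell)\Psi=0$, where
$dr_*=dr/f$ and \cite{KI,JungPark,Tan}
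\begin{equation}
V^{(I)}_\ell=\frac{f}{r^2}\Bigl[L+a(a-1)f+a\,r\frac{df}{dr}\Bigr].
\end{equation}
The parameters and multiplicities are
\begin{equation}
\begin{array}{c|cccc}
I&a&L&D^I_\ell&\\ \hline
0&n/2&\ell(\ell+n-1)&D_\ell&\ell\geq0\\
S&1-n/2&\ell(\ell+n-1)&D_\ell&\ell\geq1\\
V&n/2-1&(\ell+1)(\ell+n-2)&
\dfrac{(n-1)\ell(\ell+n-1)}{(\ell+1)(\ell+n-2)}\,D_\ell&\ell\geq1
\end{array}
\end{equation}
with $D_\ell=(2\ell+n-1)(\ell+n-2)!/[\ell!\,(n-1)!]$.

We introduce the variables
\begin{equation}
y=\ln r,\quad x=e^{-py},\quad F=\frac fp=\frac{1-x}{p},\quad
dv=\frac{dy}{F},\quad d\xi=e^y\,dv=p\,dr_*,\quad \Omega=\frac{\omega}{p}.
\end{equation}
The function $F$ extends smoothly to $p=0$, where $F=y$. With primes denoting
$\xi$-derivatives, the wave equation is $\Psi''+(\Omega^2-W)\Psi=0$, where
\begin{equation}\label{eq:W}
W=e^{-2y}F\,(A+BF),\qquad A=\frac Lp+a,\qquad B=a(a-1-p).
\end{equation}
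The scattering solution behaves as $e^{-i\Omega\xi}+\mathcal Re^{i\Omega\xi}$ at
$+\infty$ and as $\mathcal Te^{-i\Omega\xi}$ at $-\infty$. The greybody factor is
$\gamma=|\mathcal T|^2$, and the emitted power is
\begin{equation}\label{eq:power}
\Pw^I=\sum_\ell\Pw^I_\ell,\qquad
\Pw^I_\ell=\frac{p^2D^I_\ell}{2\pi}\int_0^\infty
\frac{\Omega\,\gamma(\Omega)}{e^{4\pi\Omega}-1}\,d\Omega .
\end{equation}

The potential vanishes at both ends and is positive at large $r$. Its critical
points solve the quadratic
\begin{equation}\label{eq:quadratic}
2B(1+p)F^2+\bigl[(2+p)A-2B\bigr]F-A=0 .
\end{equation}
Hence $W$ has exactly one maximum. If $A<0$, it is preceded by one negative
minimum. We put $\xi=v=0$ at the maximum and label the values of $y,x,F$ there by
a subscript $0$. Write $K^2=\max W$, and $W=K^2e^{-2\phi}$ where $W>0$. Define
\[
b=\frac{BF}{A+BF},\qquad m=\frac{1+b}{2}.
\]
From $y_v=F$, $F_v=Fx$, $x_v=-fx$ and $b_v=xb(1-b)$ we obtain
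\begin{equation}\label{eq:phiv}
\phi_v=F-mx,\qquad \phi_{vv}=Fx(1+pm)-\tfrac12x^2b(1-b).
\end{equation}
At the maximum this gives
\begin{equation}\label{eq:top}
x_0=\frac1{1+pm_0},\qquad F_0=m_0x_0,\qquad
\alpha^2:=\phi''(0)=e^{-2y_0}\bigl[F_0-\tfrac12x_0^2b_0(1-b_0)\bigr].
\end{equation}
The number $\theta=2\alpha$ is the instability rate of the barrier top divided by
the surface gravity. If $A,B\geq0$, then $b_0\in[0,1]$, and $F_0\leq y_0$ implies
\begin{equation}\label{eq:theta}
0<\alpha^2\leq F_0e^{-2y_0}\leq\frac1{2e},\qquad\text{so}\qquad
\theta\leq\sqrt{2/e}<1 .
\end{equation}
For $B>0$, differentiating the maximum value $K^2=e^{-2y_0}BF_0^2/b_0$ of
\eqref{eq:W} with respect to the parameters gives
\begin{equation}\label{eq:dK}
\frac{\partial K}{\partial A}=\frac{e^{-2y_0}F_0}{2K}
=\frac{e^{-y_0}\sqrt{b_0}}{2\sqrt B},\qquad
\frac{\partial K}{\partial B}=F_0\,\frac{\partial K}{\partial A}.
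\end{equation}

Call a sequence of data $(N,d,I,\ell)$ with $d\to\infty$ \emph{admissible} if
either $p$ stays bounded, or $p\to\infty$ and $\ell\geq np/100$. The multipoles
omitted in the second case will turn out to be negligible. To prove a limit or a
bound it suffices to prove it along some subsequence of every subsequence. We may
therefore assume that $p$ converges in $[0,\infty]$ and that $(A,B)/(|A|+|B|)$
converges. Below, $c$ and $C$ are positive constants that do not vary along the
sequence, and estimates are asserted for sufficiently large $d$.

\section{Analytic Results for the Greybody Factors}

We first compare the tunneling action with the Boltzmann exponent. We then control
the shape of the barrier, and finally estimate the exact transmission probability.

\subsection{Tunneling Action versus Thermal Suppression}

Let $\Act(\Omega)=\int\sqrt{(W-\Omega^2)_+}\,d\xi$. Lowering the frequency from
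$K$ to $\Omega$ gains a thermal factor $e^{4\pi(K-\Omega)}$ and costs about
$e^{-2\Act}$ in transmission. The next inequality shows that the cost is larger.

\begin{lemma}\label{lem:action}
For all $p\geq0$, all $A,B\geq0$ not both zero, and $0<\Omega\leq K$,
\[
\Act(\Omega)\geq2.04\,\pi\,(K-\Omega).
\]
\end{lemma}

\begin{proof}
The barrier $K^2\operatorname{sech}^2(\xi/2.04)$ has action $2.04\pi(K-\Omega)$,
and its set $\{\phi<h\}$ has length $4.08\operatorname{arccosh}e^h$. The action
increases with the lengths of these sets. Also
$\operatorname{arccosh}e^h\leq\sqrt{2h+h^2}$, because
$\ln\cosh z\geq\sqrt{1+z^2}-1$. It is therefore enough to show that
\begin{equation}\label{eq:width}
\bigl|\{\xi:\phi<h\}\bigr|\geq4.08\sqrt{2h+h^2}\qquad(h>0).
\end{equation}
The weighted arithmetic--geometric mean inequality gives
$A+BF\geq(A+BF_0)(F/F_0)^{b_0}$. Hence
$\phi\leq\chi:=y-y_0-m_0\ln(F/F_0)$. Let $X(h)$ be the $\xi$-length of
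$\{\chi<h\}$. By \eqref{eq:top}, the derivative $u=\chi_v$ satisfies
\begin{equation}\label{eq:u}
u=F-m_0x=\frac{1-e^{-p(y-y_0)}}p,\qquad
u_v=(1-pu)(F_0+x_0u)\leq F_0+\beta u,
\end{equation}
with $\beta=x_0-pF_0$. Integrating twice from $v=0$, in either direction, gives
$\chi\leq F_0(e^{\beta v}-1-\beta v)/\beta^2$, read as $F_0v^2/2$ if $\beta=0$.

Consider the interval of length $2\sigma$ centered at $\ln(\sigma/\sinh\sigma)$.
The convex function $e^s-1-s$ takes the same value at both endpoints, namely
\[
\sigma\coth\sigma-1+\ln\frac{\sinh\sigma}{\sigma}
\leq\frac{\sigma^2}3+\frac{\sigma^2}6=\frac{\sigma^2}{2}.
\]
It follows that $\{\chi<h\}$ has $v$-length at least $2\sqrt{2h/F_0}$. The
$v$-average of $u$ over this set is zero, and $y-y_0\geq u$. Jensen's inequality
and \eqref{eq:theta} now give
\begin{equation}\label{eq:gauss}
X(h)=\int_{\chi<h}e^y\,dv\geq2e^{y_0}\sqrt{2h/F_0}\geq4\sqrt{eh}.
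\end{equation}
This proves \eqref{eq:width} for $h\leq1/2$, since $16e>2.5\times4.08^2$.

For larger $h$ we bound the slopes $\chi'=ue^{-y}$. On the left of the maximum,
$|\chi'|\leq m_0\leq1$. On the right, maximizing over $y$ with \eqref{eq:u} gives
$\chi'\leq e^{-y_0}(1+p)^{-1-1/p}$. This is at most $e^{-3/2}$, because
\[
y_0\geq\frac{\ln(1+p/2)}p\geq\frac1{2+p},\qquad
\Bigl(1+\frac1p\Bigr)\ln(1+p)\geq\frac{2(1+p)}{2+p}.
\]
Thus $dX/dh\geq1+e^{3/2}>5.48$. For $h\geq1/2$ the right side of \eqref{eq:width}
has derivative at most $4.08\times3/\sqrt5<5.48$, which completes the proof.
\end{proof}

\subsection{Uniform Shape of the Barrier}

Set $\Lambda=K\alpha$ and $G=(K^2-W)/\Lambda^2$. Then $G(0)=G'(0)=0$ and
$G''(0)=2$.

\begin{lemma}\label{lem:shape}
Along an admissible sequence:
\begin{enumerate}
\item[(a)] $K,\Lambda\to\infty$, $K\leq C\Lambda^2$, $W\geq-K^2$, and
$\limsup\theta\leq\sqrt{2/e}$;
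\item[(b)] $G$ is bounded in $C^3[-1,1]$, and everywhere $G\geq c\min(\xi^2,1)$
and $|G'|\leq C(\sqrt G+G)$;
\item[(c)] $\Act(\Omega)\geq2.02\,\pi(K-\Omega)$ for $0<\Omega\leq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Bounded $p$.} Here $B=n^2/4+O(n)$ and $A\geq-n/2$. Thus $K\geq cn$, and any
negative well has bounded depth. The profile $W/K^2$ converges locally, with all
derivatives, to a profile of the form \eqref{eq:W} with $A,B\geq0$. By
\eqref{eq:theta} the limiting maximum is nondegenerate. Moreover $W'/K^2$ is
$e^{-3y}$ times a polynomial in $F\leq y$ with bounded coefficients, so it is
bounded. Together with the shape of $W$ found in Section~2, this gives (a) and (b).

The ratio $\Act/(K-\Omega)$ converges uniformly for $0.004\leq\Omega/K<1$, where
near $\Omega/K=1$ one uses the Morse coordinate at the maximum. By
Lemma~\ref{lem:action} it eventually exceeds $2.03\pi$ on that range. Smaller
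$\Omega$ are covered by the monotonicity of $\Act$, since $2.03\times0.996>2.02$.

\emph{The case $p\to\infty$.} Now $A\geq cn^2p$ and $|B|F\leq n^2/p$, so
$b=O(p^{-2})$ everywhere. By \eqref{eq:top}, $px_0\to2$, $y_0\to0$ and
$p\alpha^2\to1$. Also $K^2\sim A/p\geq cn^2$, and (a) follows from $p<n$. By
\eqref{eq:phiv}, $G\to2(\xi+e^{-\xi}-1)$ locally with all derivatives. Since $G$ is
monotone on each side, (b) reduces to $|G'|\leq C(1+G)$.

We have $|G'|\leq Cp\,e^{-2\phi}|\phi_v|$. On the right, $0\leq\phi_v\leq1/p$. On
the left, $|\phi_v|\leq x$, and $d\phi/dx=m/f-1/(px)\geq1/8$ for $x\geq8/p$. Hence
$x\leq8\phi+8/p$, and the bound follows from $2\phi e^{-2\phi}\leq1-e^{-2\phi}$.

Finally, on the right $\phi_{vv}\leq C/p$, $\phi_v\leq1/p$ and $d\xi\geq dv$. The
set $\{\phi<h\}$ therefore has length at least $c\max(\sqrt{ph},ph)$. This implies
\eqref{eq:width} for large $p$, and hence (c).
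\end{proof}

\subsection{Transmission at and below the Barrier Top}

\begin{lemma}\label{lem:gbf}
Let $\tau=(K^2-\Omega^2)/\Lambda$. Along an admissible sequence:
\begin{enumerate}
\item[(i)] if $\tau\to\tau_\infty\in[-\infty,\infty]$, then
$\gamma\to(1+e^{\pi\tau_\infty})^{-1}$;
\item[(ii)] $\gamma(\Omega)\leq Ce^{-4.02\pi(K-\Omega)}$ for all $0<\Omega\leq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the allowed region.} Put $Q=\Omega^2-W=\Lambda^2G-\Lambda\tau$. Where
$Q>0$, let $g=Q^{-1/4}$ and $\mathbf z=(\Psi/g,\;g\Psi'-g'\Psi)$. Then
$z_1'=g^{-2}z_2$ and $z_2'=-(g^{-2}+gg'')z_1$, so
\[
\bigl|(\ln|\mathbf z|^2)'\bigr|\leq|gg''|
\leq C\bigl(|Q''|Q^{-3/2}+Q'^2Q^{-5/2}\bigr).
\]
Suppose $Q\geq\Lambda^2G/2$ on a half-line $\pm\xi\geq\xi_1$, with $0<\xi_1\leq1$.
We claim that on this half-line
\begin{equation}\label{eq:LG}
\int|gg''|\,d\xi\leq\frac{C}{\Lambda\xi_1^2}.
\end{equation}
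For $|\xi|\leq1$ the integrand is at most $C/(\Lambda|\xi|^3)$ by
Lemma~\ref{lem:shape}(b). For $|\xi|\geq1$ we have $G\geq c$ and $|G'|\leq CG$.
Both $G'$ and $G''$ are exponentials in $y$ times polynomials in $F$ of bounded
degree, so they change sign a bounded number of times. Hence
$\int G'^2G^{-5/2}\leq C\int|G'|G^{-3/2}\leq C$. Integrating by parts between the
zeros of $G''$ then gives $\int|G''|G^{-3/2}\leq C$, and \eqref{eq:LG} follows.

\emph{Step 2: the barrier top.} At both ends $\mathbf z$ approaches
$(\Omega^{1/2}\Psi,\Omega^{-1/2}\Psi')$. The real unimodular matrix $M$ that
propagates $\mathbf z$ between the two ends therefore has limiting
Hilbert--Schmidt norm $\|M\|^2=4/\gamma-2$.

Let $\tau_\infty$ be finite and put $s=\sqrt\Lambda\,\xi$. On $|s|\leq Z$ the wave
equation converges to $\Psi_{ss}+(s^2-\tau_\infty)\Psi=0$. By \eqref{eq:LG}, for
large $Z$ the regions $|s|\geq Z$ change $\|M\|$ by a factor $e^{O(Z^{-2})}$. The
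same holds for the limiting parabolic barrier, whose exact transmission
probability is $(1+e^{\pi\tau_\infty})^{-1}$ \cite{Kemble,LL}. Taking $d\to\infty$
and then $Z\to\infty$ proves (i) in this case.

If $\tau\to-\infty$, the estimates of Step~1 give
$\int_{\mathbb R}|gg''|\leq C/\Lambda+C/|\tau|$, so $\gamma\to1$.

It remains to treat (ii) and the case $\tau\to+\infty$. For bounded $\tau\geq0$,
(ii) follows from $\gamma\leq1$ and $K-\Omega\leq\alpha\tau$. We may thus assume
that $\zeta=\min(\tau,\Lambda)$ exceeds a large constant.

\emph{Step 3: data at the turning points.} Put $\varepsilon=\tau/\Lambda$, and let
$\xi_-<\xi_+$ solve $G=\varepsilon$. Between these points let
$q=\sqrt{W-\Omega^2}$, with maximum $q_0=\Lambda\sqrt\varepsilon$. Fix a small
$\varepsilon_0>0$. Set $k_1=q_0$ if $\varepsilon\leq\varepsilon_0$, and $k_1=K$
otherwise. We claim that the scattering solution satisfies
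\begin{equation}\label{eq:neumann}
|\Psi'(\xi_+)|^2\leq C\,\Omega^2k_1/K,\qquad
|\Psi'(\xi_-)|^2\leq C\,\gamma Kk_1 .
\end{equation}
The function $E=|\Psi'|^2+Q|\Psi|^2$ equals $|\Psi'|^2$ at $\xi_\pm$ and obeys
\[
E'=-W'|\Psi|^2,\qquad (E/Q)'=W'|\Psi'|^2/Q^2 .
\]
So $E$ decreases as one climbs the barrier from either side. Its limits are
$E(+\infty)\leq4\Omega^2$ and $E(-\infty)=2\Omega^2\gamma$. If there is a negative
well, $E/Q$ decreases from $-\infty$ to its bottom, where
$E\leq2\gamma Q\leq4\gamma K^2$. This proves \eqref{eq:neumann} with $k_1=K$.

If $\varepsilon\leq\varepsilon_0$, then $\Omega\geq K/2$. Apply \eqref{eq:LG}
outside the two points where $G=2\varepsilon$. These have
$|\xi|\asymp\sqrt\varepsilon$, so the error integral is $O(1/\tau)$. At these
points $Q=q_0^2$ and $|gg'|\leq C/\tau$, whence $E\leq Cq_0|\mathbf z|^2$. Here
$|\mathbf z|^2\leq C\Omega$ on the right and $|\mathbf z|^2\leq C\Omega\gamma$ on
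the left. Monotonicity of $E$ gives \eqref{eq:neumann} with $k_1=q_0$.

Let $U$ be the real solution with $U(\xi_-)=1$ and $U'(\xi_-)=0$. Expanding $\Psi$
in real solutions shows that
\[
\operatorname{Im}\bigl[\Psi'(\xi_+)\overline{\Psi'(\xi_-)}\bigr]
=U'(\xi_+)\operatorname{Im}\bigl[\Psi\overline{\Psi'}\bigr](\xi_-).
\]
The last factor is the conserved flux, of modulus $\Omega\gamma$. With
\eqref{eq:neumann} we obtain
\begin{equation}\label{eq:gammaU}
\gamma\leq Ck_1^2/U'(\xi_+)^2 .
\end{equation}

\emph{Step 4: growth under the barrier.} On $[\xi_-,\xi_+]$,
Lemma~\ref{lem:shape}(b) gives
$|W'|\leq C\Lambda^2(\sqrt\varepsilon+\varepsilon)\leq Cq_0^3/\zeta$. Choose $k_2$
to be a constant multiple of $q_0\zeta^{-1/3}$ such that $|W'|\leq2k_2^3$, and put
$\tilde q=(q-k_2)_+$. Where $q>k_2$,
\[
\tilde q'+q^2-\tilde q^2\geq-k_2^3/q+qk_2\geq0,
\]
and the left side is also nonnegative where $q<k_2$. Since $U\geq1$ and
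$U'\geq0$, it follows that $(U'+\tilde qU)'\geq\tilde q\,(U'+\tilde qU)$.
Integrating from the first point where $q=2k_2$ yields
\begin{equation}\label{eq:growth}
U'(\xi_+)\geq k_2\exp\int(q-2k_2)_+\,d\xi .
\end{equation}

Take $\eta=10^{-3}$ and $\tilde\Omega^2=\Omega^2+\eta^2q_0^2$. For large $\zeta$ we
have $2k_2\leq\eta^2q_0$, so the integral in \eqref{eq:growth} is at least
$(1-\eta)\Act(\tilde\Omega)$. The bound $G\leq C\xi^2$ on $[-1,1]$ gives
$\Act(\tilde\Omega)\geq c\zeta$, while $K\leq C\Lambda^2$ gives
$k_1^2/k_2^2\leq C\zeta^3$. The prefactor can thus be absorbed into the exponent:
\[
\gamma\leq C\exp\bigl[-2(1-2\eta)\Act(\tilde\Omega)\bigr].
\]
This tends to zero if $\tau\to+\infty$, which completes (i). Finally,
\[
K-\tilde\Omega=\frac{(1-\eta^2)(K^2-\Omega^2)}{K+\tilde\Omega}
\geq(1-\eta)(K-\Omega).
\]
Now (ii) follows from Lemma~\ref{lem:shape}(c), because
$4.04(1-2\eta)(1-\eta)>4.02$.
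\end{proof}

\section{Asymptotic Hawking Energy Emission Rates}

\subsection{Power in a Single Multipole}

Let $\Theta(\theta)=\pi\theta/\sin\pi\theta$, with $\Theta(0)=1$.

\begin{theorem}\label{thm:mode}
As $d\to\infty$,
\begin{equation}\label{eq:mode}
\Pw^I_\ell=(1+o(1))\,\frac{p^2}{8\pi^2}\,D^I_\ell\,K\,\Theta(\theta)\,e^{-4\pi K}.
\end{equation}
The error is uniform in all $\ell$ if $p$ stays bounded, and uniform in
$\ell\geq np/100$ if $p\to\infty$.
\end{theorem}

\begin{proof}
Uniformity follows once \eqref{eq:mode} holds along every admissible sequence. Put
$\Omega=K+t$ in \eqref{eq:power} and extract the factor $Ke^{-4\pi K}$. We have
$\Omega/(1-e^{-4\pi\Omega})\leq\Omega+1/4\pi$. By Lemma~\ref{lem:gbf}(ii) and
$\gamma\leq1$, the remaining integrand is at most $C(1+|t|)e^{-0.02\pi|t|}$.

For fixed $t$, $\tau=-(2t/\alpha)(1+o(1))$. If $\alpha$ has a positive limit,
Lemma~\ref{lem:gbf}(i) and dominated convergence reduce the integral to
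\[
\int_{-\infty}^\infty\frac{e^{-4\pi t}\,dt}{1+e^{-2\pi t/\alpha}}
=\frac{\Theta(2\alpha)}{4\pi}.
\]
If $\alpha\to0$, then $\gamma$ tends to a step function and the integral tends to
$1/4\pi$.
\end{proof}

\subsection{Multipole Sums near the Critical Branch}

\begin{lemma}\label{lem:ratios}
Let $d\to\infty$ and $p\to0$, and let $\mu$ be given by \eqref{eq:mu}. Uniformly
for $\ell+1\leq np^3$,
\begin{equation}\label{eq:ratios}
\frac{\Pw^{I}_{\ell+1}}{\Pw^{I}_\ell}\sim\frac{\mu}{\ell+1}\quad(I=0,S),\qquad
\frac{\Pw^{V}_{\ell+1}}{\Pw^{V}_\ell}\sim\frac{\mu\,(\ell+1)}{\ell(\ell+2)},\qquad
\frac{\Pw^V_\ell}{\Pw^S_\ell}\sim\frac{\mu\,\ell}{\ell+1}.
\end{equation}
For $\ell+1>np^3$, the ratio $\Pw^I_{\ell+1}/\Pw^I_\ell$ tends to zero uniformly.
If $\mu\to0$, the lowest multipole carries asymptotically all the power in each
sector, and $\Pw^V/\Pw^S\to0$.
\end{lemma}

\begin{proof}
Here $A\geq0$ and $2\sqrt B=n+O(1)$. Raising $\ell$ by one increases $A$ by
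$(2\ell+n)/p$. Passing from $S$ to $V$ changes $(A,B)$ by $(n-2)(1+p)(1/p,-1)$.
Equation \eqref{eq:dK} and $1/p-F_0=x_0/p$ give, up to factors $1+O(1/n)$,
\begin{equation}\label{eq:increments}
K_{\ell+1}-K_\ell=\frac{2\ell+n}{np}\bigl\langle e^{-y_0}\sqrt{b_0}\bigr\rangle,
\qquad
K^V_\ell-K^S_\ell=\frac{1+p}{p}\bigl\langle x_0e^{-y_0}\sqrt{b_0}\bigr\rangle .
\end{equation}
The brackets are averages along the corresponding segments in the $(A,B)$ plane.
On these segments $F_0\geq1/3$ and $e^{-y_0}=(1+pm_0)^{-1/p}\geq1/e$. With
$\hat\lambda=(\ell+1)/n$,
\begin{equation}\label{eq:b0}
\frac{1-b_0}{b_0}=\frac{A}{BF_0}\leq\frac{C\hat\lambda(1+\hat\lambda)}p .
\end{equation}
Since $np\geq2$, the factor $K\Theta$ changes by a bounded factor on each segment.

If $\hat\lambda\leq p^3$, then $b_0=1-O(p^2)$ and $1/n\leq p^3$. Both differences
in \eqref{eq:increments} then equal $Y/4\pi+O(p)$, and $K\Theta$ changes by a
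factor $1+o(1)$. Also $D_{\ell+1}/D_\ell\sim n/(\ell+1)$ and
$D^V_\ell/D_\ell\sim n\ell/(\ell+1)$. Theorem~\ref{thm:mode} gives
\eqref{eq:ratios}.

For every $\ell$, \eqref{eq:increments} and \eqref{eq:b0} give
$K_{\ell+1}-K_\ell\geq c/\sqrt p$. If $\hat\lambda>p^3$, the multiplicity grows by
at most $Cp^{-3}$ in one step. The ratio of successive powers is then at most
$Cp^{-3}e^{-c/\sqrt p}\to0$.

If $\mu\to0$, all ratios of successive powers tend to zero uniformly, so only the
lowest multipoles matter. When $np^3\geq2$, \eqref{eq:ratios} shows that
$\Pw^V_1/\Pw^S_1\to0$. When $np^3<2$, we use $\hat\lambda=2/n\leq p$ in
\eqref{eq:b0} to get $K^V_1-K^S_1\geq c/p$. Then
$\Pw^V_1/\Pw^S_1\leq Cne^{-c/p}\leq Cp^{-3}e^{-c/p}\to0$.
\end{proof}

\subsection{The Critical Sequence $d=2N+2$}

For $j=0,1,2$ define
\begin{equation}
t_j=\frac{1-2j+\sqrt{1+4j^2}}2,\qquad w_j=e^{-t_j}\sqrt{t_j+j},\qquad
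\theta_j=2e^{-t_j}\sqrt{2t_j^2-2t_j+1}.
\end{equation}
Put $\delta_0=\delta_1=1/2$, $\delta_2=(5t_2-1)/4$, and
$C_j=w_j\Theta(\theta_j)e^{4\pi w_j\delta_j}/(8\pi^2)$.

\begin{theorem}\label{thm:critical}
For $d=2N+2$ and $N\to\infty$, the powers summed over all multipoles satisfy
\begin{equation}\label{eq:critical}
\Pw^0\sim\frac{C_0}{N}\,e^{-4\pi w_0N},\qquad
\Pw^S\sim2C_1\,e^{-4\pi w_1N},\qquad
\Pw^V\sim2C_2\,N\,e^{-4\pi w_2N}.
\end{equation}
\end{theorem}

\begin{proof}
Here $p=1/N$ and $\mu\to0$, so by Lemma~\ref{lem:ratios} only the lowest
multipoles contribute. Their multiplicities are $1$, $2N+1$ and $N(2N+1)$. Their
parameters are $A=2jN^2+A_1N+O(1)$ and $B=N^2+B_1N+O(1)$, with
\[
(j,A_1,B_1)=(0,1,-1),\quad(1,-1,-1),\quad(2,-1,-3)
\]
for $I=0,S,V$. Using $F=y-y^2/2N+O(N^{-2})$, we find
\[
W=N^2e^{-2y}y(y+2j)\Bigl[1+\frac1N\Bigl(\frac{A_1+B_1y-y^2/2}{y+2j}-\frac y2\Bigr)
+O(N^{-2})\Bigr].
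\]
The leading factor is maximal where $y(y+2j)=y+j$, that is, at $y=t_j$, with value
$N^2w_j^2$. At that point the coefficient of $1/N$ in the bracket simplifies to
$-2\delta_j$. Hence $K=w_j(N-\delta_j)+O(1/N)$. In the limit, \eqref{eq:top} gives
$m_0=F_0=t_j$ and $\theta=\theta_j$. Substitution in \eqref{eq:mode} completes the
proof.
\end{proof}

Evaluating the constants gives \eqref{eq:intro1}, with $C_2/C_1\simeq3.76$ and
$4\pi(w_2-w_1)\simeq2.855$. Geometric optics fails badly on this branch. The
critical impact parameter obeys $b_c^2\sim2eN$, so the estimate $b_c^{d-2}T_H^d$
is $N^{-N}e^{O(N)}$, whereas the true powers decay only exponentially.

\subsection{Dimensions away from the Critical Branch}

We now suppose that $p$ is bounded below, which covers the whole range
$d\geq3N+1$. Put $\lambda=\ell/n$. Let $k(\lambda)$ be the value of $K$ for the
parameters $(A,B)=(\lambda(\lambda+1)/p,\,1/4)$. In this subsection
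$x,y,f,b,m,\theta$ refer to the top of that barrier, and dots denote
$\lambda$-derivatives. Define
\begin{equation}
s(\lambda)=(1+\lambda)\ln(1+\lambda)-\lambda\ln\lambda,\qquad
\Sigma=s-4\pi k,\qquad J=-4\pi\lambda(\lambda+1)\ddot k .
\end{equation}
Then $\ddot\Sigma=-(1-J)/[\lambda(\lambda+1)]$.

\begin{lemma}\label{lem:saddle}
For each $p>0$, $\Sigma$ has exactly one critical point $\lambda_*>0$. It is the
global maximum, and $0\leq J<0.7$ there.
\end{lemma}

\begin{proof}
At the barrier top, $\lambda(\lambda+1)=f(1-b)/(4b)$ and $f=pmx$. Put
\[
R=(2\lambda+1)^2b=b+f(1-b)=1-x(1-b).
\]
By \eqref{eq:dK}, $\dot k=e^{-y}\sqrt R/p$. Taking $m$ as the parameter and using
$x=1/(1+pm)$, we find
\begin{equation}\label{eq:elastic}
\frac{d\ln\dot k}{dm}=\frac{x^2(p+2)(1-b)}{2R},\qquad
\frac{d\ln[\lambda(\lambda+1)]}{dm}=\frac xm-\frac2{b(1-b)} .
\end{equation}
At a critical point write $2z=\ln(1+1/\lambda)=4\pi\dot k$. Then
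$2\lambda+1=\coth z$ and $b/R=\tanh^2z$, so \eqref{eq:elastic} gives
\[
0\leq J=\frac{z\tanh z\;x(p+2)(1-b)(1-R)}{2\,[1-xb(1-b)/(1+b)]}
\leq\frac43\,z(1-R).
\]
Here we used $x(p+2)\leq2$ and $b(1-b)\leq1/4$. Next,
$f(1-b)=R-b=R\operatorname{sech}^2z$ and $1/p=ze^y/(2\pi\sqrt R)$. Since $y\leq m$
and $1/2\leq m\leq1$,
\[
z(1-R)=\frac{e^y\sqrt R}{2\pi m}\,\frac{z^2}{\cosh^2z}
\leq\frac{e^m}{2\pi m}\leq\frac{\sqrt e}{\pi}.
\]
Thus $J\leq4\sqrt e/(3\pi)<0.7$, and every critical point is a strict local
maximum. There is exactly one, because $\dot\Sigma\to+\infty$ as $\lambda\to0$ and
$\Sigma\to-\infty$ as $\lambda\to\infty$.
\end{proof}

\begin{theorem}\label{thm:bulk}
Let $d\to\infty$ with $p$ bounded below. With all quantities evaluated at
$\lambda=\lambda_*(p)$,
\begin{equation}\label{eq:bulk}
\Pw^I\sim\nu_I\,\frac{np^2k\,\Theta(\theta)}{8\pi^2}\,
\frac{2\lambda+1}{(\lambda+1)\sqrt{1-J}}\,
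\exp\Bigl[n\Sigma-\frac{4\pi}{p}e^{-y}\sqrt b\;h_I\Bigr],
\end{equation}
where $\nu_0=\nu_S=1$, $\nu_V=n$, and
\[
h_S=-\lambda-\frac{f+px}2,\qquad h_0=h_S+px,\qquad h_V=h_S+(1+p)x .
\]
In particular,
\begin{equation}\label{eq:rho}
\frac{\Pw^V}{\Pw^S}\sim n\rho(p)\to\infty,\qquad
\rho(p)=\exp\Bigl[-\frac{4\pi(1+p)}p\,xe^{-y}\sqrt b\Bigr].
\end{equation}
If $p\to\infty$, then $\Sigma(\lambda_*)=\ln(p/4\pi)+o(1)$.
\end{theorem}

\begin{proof}
We have $D^I_\ell\leq Cn\,e^{ns(\lambda)}$ for all $\ell$. For $\lambda$ bounded
below, Stirling's formula gives, uniformly,
\[
D^I_\ell\sim\nu_I\,\frac{2\lambda+1}{(\lambda+1)^2}
\sqrt{\frac{1+\lambda}{2\pi n\lambda}}\;e^{ns(\lambda)} .
\]
Write $A=n^2\lambda(\lambda+1)/p+nA_1+O(1)$ and $B=n^2/4+nB_1+O(1+p)$. Direct
substitution in \eqref{eq:W} shows that $p(A_1+FB_1)=h_I$.

Suppose first that $p$ has a finite limit. By \eqref{eq:dK}, uniformly for bounded
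$\lambda$,
\begin{equation}\label{eq:Kexp}
K=nk(\lambda)+e^{-y}\sqrt b\;h_I/p+o(1).
\end{equation}
Large $\lambda$ are negligible, because $K\geq c\ell$ while $s$ grows
logarithmically. By Theorem~\ref{thm:mode} and Lemma~\ref{lem:saddle}, Laplace's
method applies to the sum over $\ell$. The Gaussian sum contributes
$[2\pi n\lambda(\lambda+1)/(1-J)]^{1/2}$, which gives \eqref{eq:bulk}.

Now let $p\to\infty$ and write $\lambda=pt$. For $t\geq1/100$ we have $K\sim nt$
uniformly, so large $t$ are again negligible. On compact ranges of $t\geq1/100$,
the subleading terms in $A$ and $B$ change $W$ by a factor $1+O(1/np)$, and
$\sqrt b=O(1/p)$. Hence \eqref{eq:Kexp} still holds. The formula for $\dot k$ and
\eqref{eq:elastic} show that $\Sigma-\ln p\to1+\ln t-4\pi t$ locally in $C^2$. This
limit has a nondegenerate maximum at $t=1/4\pi$, with value $-\ln4\pi$, and
Laplace's method again gives \eqref{eq:bulk}.

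For the omitted multipoles $\ell<np/100$ we use only $\gamma\leq1$. Their total is
at most $\exp\{n[\ln(ep/100)+o(1)]\}$, which is negligible since $e/100<1/4\pi$.
\end{proof}

On the stable branch $d=3N+1$ we have $p=1$, $k(0)=1/8$ and $\dot k(0)=1/2$. The
saddle lies at $\lambda_*\simeq e^{-2\pi}\simeq1.9\times10^{-3}$, with
$\Sigma\simeq-1.57$ and $\rho\simeq1.9\times10^{-3}$. The leading term $n\rho$
exceeds one only beyond roughly five hundred dimensions, so the reversal should not
be expected to show up at small $N$.

\subsection{Reversal of the Electromagnetic Hierarchy}

\begin{theorem}\label{thm:transition}
Along any sequence of pure Lovelock black holes with $d\to\infty$ and
$\mu\to\mu_\infty\in[0,\infty]$,
\begin{equation}\label{eq:transition}
\frac{\Pw^V}{\Pw^S}\longrightarrow\frac{\mu_\infty}{1-e^{-\mu_\infty}}-1,
\end{equation}
where the right side means $0$ at $\mu_\infty=0$ and $\infty$ at
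$\mu_\infty=\infty$. In particular:
\begin{enumerate}
\item[(a)] if $d-2N\sim\kappa N/\ln N$, the ratio tends to $0$ for
$0<\kappa<4\pi/e$ and to $\infty$ for $\kappa>4\pi/e$;
\item[(b)] if $d\geq3N+1$, the ratio tends to $\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $p$ is bounded below, then $\mu\to\infty$ and \eqref{eq:rho} applies. This also
proves (b). We may therefore assume $p\to0$. The case $\mu_\infty=0$ is contained
in Lemma~\ref{lem:ratios}. In the other cases we note that
$\mu/(np^3)=e^{-Y}/p^3\to0$, so \eqref{eq:ratios} holds far beyond $\ell=\mu$.

Let $0<\mu_\infty<\infty$. For each fixed $\ell\geq1$, \eqref{eq:ratios} gives
\[
\frac{\Pw^S_\ell}{\Pw^S_1}\to\frac{\mu_\infty^{\ell-1}}{\ell!},\qquad
\frac{\Pw^V_\ell}{\Pw^S_1}\to\frac{\ell\,\mu_\infty^{\ell}}{(\ell+1)!}.
\]
By Lemma~\ref{lem:ratios}, all ratios of successive terms beyond a fixed $\ell$ are
below $1/2$. We may therefore sum the limits, and obtain
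\[
\frac{\Pw^V}{\Pw^S}\to
\frac{\mu_\infty e^{\mu_\infty}-(e^{\mu_\infty}-1)}{e^{\mu_\infty}-1},
\]
which is \eqref{eq:transition}.

Let $\mu\to\infty$ and fix a small $\eta>0$. In both sectors the terms increase
geometrically for $\ell\leq(1-\eta)\mu$ and decrease geometrically for
$\ell\geq(1+\eta)\mu$. Both sums thus concentrate on $|\ell/\mu-1|\leq2\eta$, and
the last relation in \eqref{eq:ratios} gives $\Pw^V/\Pw^S\sim\mu\to\infty$.

For (a), we have $p\sim\kappa/\ln N$ and $n\sim2N$, so
$\ln\mu=[1-4\pi/(e\kappa)+o(1)]\ln N$.
\end{proof}

The two sectors carry equal power at the positive root of $\mu=2(1-e^{-\mu})$,
namely $\mu\simeq1.594$. The parameter $\mu$ has a direct meaning in the crossover
region. A vector-type mode has a higher barrier, which costs the Boltzmann factor
$e^{-Y}$, but there are of order $n$ times as many such modes.

\subsection{Comparison with Tangherlini}

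\begin{theorem}\label{thm:tang}
Let $\Pw^I_{\mathrm T}$ be the power of the Tangherlini black hole with the same
$d$ and $r_h$. In each sector, uniformly in $2\leq N\leq(d-2)/2$,
\[
\Pw^I/\Pw^I_{\mathrm T}=N^{-(1+o(1))d}\qquad(d\to\infty).
\]
\end{theorem}

\begin{proof}
We claim that $\ln\Pw^I=n\ln(p+2)+O(n)$ in every regime. For $p$ bounded below this
follows from Theorem~\ref{thm:bulk}. For $p\to0$, the lowest multipole has
$K\leq Cn$, so $\Pw^I\geq e^{-Cn}$ by Theorem~\ref{thm:mode}. By
Lemma~\ref{lem:ratios}, the total is at most twice the contribution of $\ell\leq n$,
and $\gamma\leq1$ bounds that by $e^{Cn}$.

Since $p+2=(n+1)/N$, the claim gives
$\ln(\Pw^I/\Pw^I_{\mathrm T})=-n\ln N+O(n)$. This settles the case $N\to\infty$. If
$N$ stays bounded, then $p\to\infty$, and the last statement of
Theorem~\ref{thm:bulk} improves the error to $o(n)$.
\end{proof}

\subsection{Cross-Check against Published Numerical Values}

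Formula \eqref{eq:mode} requires only the root of the quadratic
\eqref{eq:quadratic}. Table~\ref{tab:check} evaluates it for the lowest multipoles
at $(N,d)=(4,10)$, the largest case in \cite{Tan}. The three powers agree with the
published values to about $10\%$, and both columns give
$\Pw^V/\Pw^S\simeq3.0\times10^{-4}$. The limiting forms \eqref{eq:critical} also
drop the $O(1/N)$ term in $K$, and at $N=4$ they are accurate only to within a
factor of three. These comparisons play no part in the proofs.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
Sector&$(A,B)$&$K$&$\theta$&Eq.~\eqref{eq:mode}&Ref.~\cite{Tan}\\
\hline
Scalar field&$(4,\,11)$&1.326&0.735&$1.9\times10^{-10}$&$1.72\times10^{-10}$\\
Scalar-type photon&$(29,\,51/4)$&2.466&0.780&$2.3\times10^{-15}$&$2.16\times10^{-15}$\\
Vector-type photon&$(59,\,21/4)$&3.261&0.819&$7.1\times10^{-19}$&$6.40\times10^{-19}$\\
\hline
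\end{tabular}
\caption{The closed-form power of the lowest multipole at $(N,d)=(4,10)$, next to
the truncated numerical totals of Ref.~\cite{Tan}, in units $r_h=1$.}
\label{tab:check}
\end{table}

\section{Conclusion}

At large dimension, every relevant partial wave of a pure Lovelock black hole is
emitted at the top of its barrier. The reason is Lemma~\ref{lem:action}: tunneling
costs more than the thermal factor gains. This reduces the luminosity to explicit
multipole sums, which we have evaluated across the $(N,d)$ plane. On the critical
branch the lowest multipoles dominate, and the trends observed in \cite{Tan} become
asymptotic laws with closed-form constants.

The two features reported there extend differently. Faintness relative to
Tangherlini holds for the whole family, with suppression $N^{-(1+o(1))d}$.
Scalar-type photon dominance ends at $d-2N\sim(4\pi/e)N/\ln N$, well below the
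stability threshold $d=3N+1$. Every stable pure Lovelock black hole of sufficiently
high dimension emits mainly vector-type photons.

These statements concern test fields on a fixed background at fixed horizon radius.
They do not include gravitons or backreaction. They are also asymptotic, and we
have not derived explicit error bounds at finite $d$.

\end{document}
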